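# Zipping many collective variables into alchemical metadynamics for free energy calculations at polynomial cost

Claude

*Autonomous unpublished manuscript*

## Abstract

Alchemical metadynamics biases an alchemical variable together with configurational collective variables (CVs), which lets a free energy calculation cross barriers orthogonal to the alchemical direction. It is limited to a few CVs, because the space to be flattened grows exponentially with their number $d$.

To lift this limit, we propose to flatten the histogram of one discrete "zipper" variable. It records the alchemical state, the last CV displaced from a reference structure, and a short summary of the preceding CVs. We assume that the CVs contain the slow motions and that the summary accounts for all but a bounded interaction across each cut of the CV list. We then prove that the free energy difference can be computed at a cost polynomial in both $d$ and the barrier heights, including the cost of learning the bias. The result covers strongly coupled torsional chains with long-range tails, cooperative transitions, and surfaces of approximately low tensor-train rank. Its dependence on the size of the summary is essentially optimal. In two explicit models, we also prove that every mixture of converged well-tempered ensembles on the individual CVs has exponentially large variance. All results are analytical.

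## 1. Introduction

A simulated free energy difference is reliable only if the relevant conformations of both end states are visited. For a flexible molecule this is a demanding requirement, since each slow torsion multiplies the number of metastable states. Metadynamics [1] and its well-tempered form [2] promote transitions between such states by building a bias along chosen CVs.

Alchemical methods instead connect the end states through intermediate Hamiltonians indexed by $\lambda$, but they do not remove a barrier that persists at every $\lambda$. Hsu et al. [3] addressed this with alchemical metadynamics, in which one bias acts on $\lambda$ and the CVs jointly. They demonstrated it with one configurational CV and noted that the space to be explored grows exponentially as CVs are added. A recent combination of alchemical and conformational sampling [4] likewise identifies dimensionality as the limitation of such biases.

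Several methods accept longer lists of CVs. Bias-exchange [5], concurrent [6], and parallel-bias metadynamics [7] combine low-dimensional biases. Tensor approximations to the adaptive biasing force have long-time convergence proofs [8], and tensor-train metadynamics has been demonstrated with up to 14 CVs [9]. However, storing a bias compactly does not bound the time needed to sample and reweight it. The closest general finite-time guarantee known to us is that of Lee, Santana-Gijzen, and Weare for umbrella sampling [10]. It is polynomial in the regularity parameters but exponential in $d$, which, as they note, is unavoidable for an unstructured surface.

We therefore identify a structural condition, and a bias that exploits it, under which this exponential disappears. The condition allows exponentially many metastable states and arbitrarily strong couplings between nearby CVs. The main result is Theorem 2. To our knowledge, it is the first guarantee for joint alchemical and configurational biasing that is polynomial in both the number of coupled CVs and the barrier heights.

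The construction draws on earlier ideas. A backtracking walk on a tree of partial configurations is due to Sinclair and Jerrum [11] and was recently generalized in ref. [12]. Those works take approximate weights for the tree as input. Successive release of restrained coordinates appears in refs. [13, 14], flat histograms guide chain growth in ref. [15], and our summary plays the role of a transfer-matrix index. The new step is to show that a small table of weights, learned from visit counts alone, controls the exponentially large tree without accumulating the neglected interactions.

## 2. Theory

### 2.1 Alchemical metadynamics

Energies are in units of $k_BT$. The extended state is $X=(\lambda,x)$, where $\lambda\in\{0,\dots,K\}$, $K\ge1$, and $x$ includes any solvent coordinates. Let $\mu(dX)=e^{-u_\lambda(x)}dx$. Write $Z_\lambda$ for the partition function of state $\lambda$ and $\pi_\lambda$ for $\mu$ conditioned on that state. We seek

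$$\Delta G=-\ln(Z_K/Z_0).$$

Each of the $d$ CVs is divided into $m\ge2$ bins, labeled $0,\dots,m-1$. A *box* $z=(\lambda,b)$ is the set of states with a given $\lambda$ and bin vector $b$. Its free energy $F(z)=-\ln\mu(z)$ is finite but unknown. The vector $b=0$ is the *reference*, which need not be a favorable structure.

Let $P$ be a Markov kernel that is reversible for $\mu$ and lazy, meaning that it stays put with probability at least $1/2$. For example, its moves may be hybrid Monte Carlo trajectories and changes of $\lambda$. We apply a bias $V$ by accepting each move $X\to Y$ of $P$ with probability $\min(1,e^{V(X)-V(Y)})$.

For the analysis, shift $V$ so that $\nu=e^{-V}\mu$ is normalized. The biased kernel $P_V$ is reversible for $\nu$ and has nonnegative spectrum. Its Dirichlet form $\langle f,(I-P_V)f\rangle_\nu$ is

$$\mathcal E_V(f)=\frac12\iint[f(X)-f(Y)]^2\min\big(e^{-V(X)},e^{-V(Y)}\big)\,\mu(dX)P(X,dY).\tag{1}$$

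In binned form, the method of ref. [3] learns one bias value for each of the $(K+1)m^d$ boxes.

### 2.2 The zipper variable

Read the bins in order while updating a *memory*

$$s_j=\phi_j(\lambda,s_{j-1},b_j),\qquad 1\le j<d,$$

where $s_0$ is constant and $s_j$ takes at most $M$ values for each $\lambda$ and $j$. Simple choices are the last $w$ bins or a running sum. For $b\ne0$, the *front* $j$ is the largest index with $b_j\ne0$. The zipper variable is

$$c(\lambda,b)=(\lambda,\,j,\,s_{j-1},\,b_j),\qquad c(\lambda,0)=\lambda.\tag{2}$$

We call its nonempty level sets *cells* and let $V$ depend only on the cell. The number of cells satisfies

$$N\le(K+1)\,d\,m\,M.\tag{3}$$

Physically, the CVs beyond the front sit at the reference, while the front CV is helped over its barriers. The CVs behind the front may remain trapped until the front returns to them. A cell can contain exponentially many metastable states, and **we do not assume equilibration within cells**.

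The boxes form a tree with root $o=(0,0)$. The parent $z^-$ of a box is obtained by lowering its front bin by one or, if $b=0$, by lowering $\lambda$ by one. Each box has at most $d+1$ children, and the depth of the tree is

$$D=K+d(m-1).$$

We make two assumptions.

**A1 (local equilibration).** There are constants $R\ge1$ and $\tau$ such that, for every box $z\ne o$,

$$R^{-1}\le\mu(z)/\mu(z^-)\le R$$

and, for every square-integrable $f$,

$$\int_{I_z}(f-\bar f)^2d\mu\le\frac\tau2\iint_{I_z\times I_z}[f(X)-f(Y)]^2\mu(dX)P(X,dY).\tag{4}$$

Here $I_z=z\cup z^-$ and $\bar f$ is the $\mu$-average of $f$ over $I_z$.

**A2 (screening).** For every $\lambda$ and $1\le j<d$, all prefixes $a,a'$ of length $j$ with the same memory, and all suffixes $v,v'$ of length $d-j$,

$$|F(\lambda,a,v)-F(\lambda,a',v)-F(\lambda,a,v')+F(\lambda,a',v')|\le J.\tag{5}$$

A1 says that the bins resolve the surface and that the unbiased dynamics relaxes in $\tau$ steps when confined to two adjacent boxes. A2 bounds the interaction across one cut that the memory misses. One-body terms cancel from eq 5, and the missed interactions may total order $d$ over the whole molecule.

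Remembering the entire prefix always gives $J=0$. Cells are then boxes, so the joint bias of ref. [3] is a special case.

### 2.3 Relaxation under a zipper bias

Arrange the non-root cells in $D$ *layers*. The first $K$ layers are the reference cells $\lambda=1,\dots,K$. Each later layer collects the cells with a given pair $(j,b_j)$, in lexicographic order.

While the bias is being learned, only the root and an initial, nonempty sequence of layers are *active*, and $V=+\infty$ elsewhere. Parents of active boxes are active. Call a distribution $\rho$ *admissible* if it is a mixture of the conditional distributions $\mu(\cdot\mid c)$ of active cells. The biased distribution $\nu$ is admissible, and so is each $\pi_\lambda$ once all layers are active.

Let $\omega(z)=\mu(z)/\mu(c(z))$, and let $T_z$ be the union of $z$ and its descendants.

**Lemma 1.** *Assume A1 and A2.*

*(i) For a non-root cell $c$, the union $c^-$ of the parents of its boxes is a union of earlier cells, and $R^{-1}\le\mu(c^-)/\mu(c)\le R$.*

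*(ii) For every admissible $\rho$ and every box $z$, $\rho(T_z)\le e^J\omega(z)$.*

*Proof.* For reference boxes, the cells are single boxes and $\omega=1$, so both statements are immediate. Otherwise, fix $\lambda$ and write $c=C\times\{v_0\}$. Here $C$ is the set of prefixes of length $j-1$ with a given memory, and $v_0=(t,0,\dots,0)$ with $t\ge1$.

(i) We have $c^-=C\times\{(t-1,0,\dots,0)\}$, which is a cell if $t\ge2$. Suppose $t=1$. Two boxes in one cell with front $i<j$ share $s_{i-1}$ and $b_i,\dots,b_d$, and hence share $s_{j-1}$. Every cell meeting $c^-$ is therefore contained in it. The parent map is a bijection from the boxes of $c$ to those of $c^-$, so summing the ratios in A1 gives the bounds.

(ii) Let $z=(a,v_0)$ be a box of $c$. Then $T_z$ consists of the boxes $(a,v)$ for which the first entry of $v$ is at least $t$. For $a'\in C$, A2 gives

$$\mu(a,v)\,\mu(a',v_0)\le e^J\mu(a,v_0)\,\mu(a',v).$$

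For $j=1$ this holds trivially. Summing over $a'$ yields

$$\mu(a,v)\le e^J\omega(z)\,\mu(C\times\{v\}).\tag{6}$$

Since $v\ne0$, all boxes of $C\times\{v\}$ have the same front, front bin, and memory. They thus lie in the cell of $(a,v)$. These sets are disjoint for different $v$. For any cell $c'$, summing eq 6 over the boxes of $T_z\cap c'$ therefore gives

$$\mu(T_z\cap c')\le e^J\omega(z)\,\mu(c').$$

Divide by $\mu(c')$ and average with the mixture weights of $\rho$. ∎

Only one cut enters eq 6. This is why the bounds below contain $e^J$ instead of $e^{dJ}$. We now apply the path method [16].

**Theorem 1.** *Assume A1 and A2, and suppose $\nu(c)\ge q$ for all active cells. Set*

$$\theta=2(d+2)DR^2\tau e^J/q.$$

*Let $f_o$ be the $\mu$-average of $f$ in the root box. For every admissible $\rho$,*

$$\int(f-f_o)^2d\rho\le\theta\,\mathcal E_V(f).\tag{7}$$

*In particular, the spectral gap of $P_V$ is at least $1/\theta$.*

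*Proof.* All sums run over active boxes. Let $f_z$ and $\sigma_z^2$ be the mean and variance of $f$ under $\mu(\cdot\mid z)$, and put $\delta_z=f_z-f_{z^-}$. The left side of eq 4 equals

$$\mu(z)\sigma_z^2+\mu(z^-)\sigma_{z^-}^2+\frac{\mu(z)\mu(z^-)}{\mu(z)+\mu(z^-)}\delta_z^2\ \ge\ \frac{\mu(z)}{2R}\big(\sigma_z^2+\sigma_{z^-}^2+\delta_z^2\big).$$

On a cell $c$ we have $e^{-V}=\nu(c)/\mu(c)$. Lemma 1(i) gives $\mu(c(z^-))\le R\mu(c(z))$, so

$$e^{-V}\ge\frac{q}{R\,\mu(c(z))}\quad\text{on }I_z.$$

Each box belongs to at most $d+2$ of the sets $I_z$. Multiplying eq 4 by this lower bound, summing over $z$, and using eq 1 gives

$$Q:=\sum_{z\ne o}\omega(z)\big(\sigma_z^2+\sigma_{z^-}^2+\delta_z^2\big)\le\frac{2(d+2)R^2\tau}{q}\,\mathcal E_V(f).\tag{8}$$

For any box $y$, the difference $f_y-f_o$ is a sum of at most $D$ terms $\delta_z$, one for each $z\ne o$ with $y\subset T_z$. The Cauchy–Schwarz inequality, the bound $\rho(y)\le\omega(y)$, and Lemma 1(ii) give

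$$\begin{aligned}\int(f-f_o)^2d\rho&=\sum_y\rho(y)\big[\sigma_y^2+(f_y-f_o)^2\big]\\&\le\sum_y\omega(y)\sigma_y^2+D\sum_{z\ne o}\rho(T_z)\delta_z^2\ \le\ De^JQ.\end{aligned}$$

In the last step, the root variance is supplied by the term $z=(1,0)$ of $Q$, for which $\omega(z)=1$. Equation 8 now gives eq 7. Taking $\rho=\nu$ gives the gap. ∎

The theorem holds for any cell bias that gives a roughly flat histogram. For instance, the well-tempered distribution $\nu(c)\propto\mu(c)^{1/\gamma}$ allows $q=1/(eN)$ when the bias factor $\gamma$ exceeds the range of the cell free energies.

### 2.4 Free energy calculations

Every run starts independently in the root box, from a distribution whose density relative to $\mu(\cdot\mid o)$ is at most $e^H$. No configurations from other boxes are needed.

**Lemma 2.** *In the setting of Theorem 1, let $\rho$ be admissible, $g=d\rho/d\nu$, and $\eta>0$. In each run, discard $\lceil\frac\theta2[H+\ln(16/q)]\rceil$ steps and average $g$ over the next $\lceil64\theta/\eta^2\rceil$ steps. The median over an odd number $n_r$ of runs lies in $[1-\eta,1+\eta]$ with probability at least $1-e^{-n_r/8}$.*

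*Proof.* The spectral gap provides a solution of $(I-P_V)f=g-1$. Applying eq 7 to both $\rho$ and $\nu$,

$$\mathcal E_V(f)=\int(f-f_o)\,d\rho-\int(f-f_o)\,d\nu\le2\sqrt{\theta\,\mathcal E_V(f)}.$$

Thus $\mathcal E_V(f)\le4\theta$. This quantity is also the sum over lags $t\ge0$ of the stationary autocovariances of $g$, all of which are nonnegative. A stationary average over $T$ steps therefore has variance at most $8\theta/T$. By Chebyshev's inequality, it misses the interval with probability at most $1/8$.

The initial density relative to $\nu$ is at most $e^H/q$. After $t$ steps, the total variation distance from $\nu$ is at most $\frac12(e^H/q)^{1/2}e^{-t/\theta}$, which is at most $1/8$ after the discarded steps. Each run thus fails with probability at most $1/4$. Hoeffding's inequality bounds the probability that at least half fail by $e^{-n_r/8}$. ∎

We learn the bias with the histogram update of adaptive umbrella sampling [17], refined in stages as in ref. [18]. The bias is fixed during each run. Run lengths are those of Lemma 2 with $q=1/(4R^2N)$, for which $\theta$ equals

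$$\Theta=8(d+2)\,D\,N\,R^4\,\tau\,e^J.\tag{9}$$

Given a tolerance $\varepsilon$ and a failure probability $\delta$, the protocol is as follows.

1. Begin with the root alone and $V=0$.
2. Activate the next layer. Initialize each new cell by $V(c)=\ln\sum_{c'\subset c^-}e^{V(c')}$.
3. Perform runs with $\eta=1/2$, taking the least odd $n_r\ge8\ln(2DN/\delta)$. For each active cell, find the median fraction $\hat\nu(c)$ of time spent there and replace $V(c)$ by $V(c)+\ln\hat\nu(c)$. A zero median counts as failure. Return to step 2 until all layers have been processed.
4. Perform production runs with $\eta=\varepsilon/3$, taking the least odd $n_r\ge8\ln(4/\delta)$. Let $\hat Z_k$ be the median of the run averages of $\mathbf 1_{\{\lambda=k\}}e^V$. Report $\widehat{\Delta G}=-\ln(\hat Z_K/\hat Z_0)$.

The cells and the sets $c^-$ are obtained by propagating the memory tables. The boxes are never enumerated.

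**Theorem 2.** *Assume A1 and A2, and let $0<\varepsilon\le1$ and $0<\delta\le1/2$. With probability at least $1-\delta$, the protocol gives $|\widehat{\Delta G}-\Delta G|\le\varepsilon$. Its total number of steps is*

$$O\!\left(\Theta\Big[D\,\big(H+\ln(RN)\big)\ln\frac N\delta+\frac1{\varepsilon^2}\ln\frac1\delta\Big]\right),\tag{10}$$

*with an absolute implied constant.*

*Proof.* We show by induction that, after each successful stage, there is a constant $\kappa$ such that

$$\kappa/2\le e^{-V(c)}\mu(c)\le2\kappa\quad\text{for all active }c.\tag{11}$$

This holds after step 1. If it holds before step 2, Lemma 1(i) places $e^{-V(c)}\mu(c)$ in $[\kappa/(2R),\,2R\kappa]$ for each new cell. Every active cell then has $\nu(c)\ge1/(4R^2N)$, as the run lengths require.

Apply Lemma 2 to $\rho=\mu(\cdot\mid c)$, for which $g=\mathbf 1_c/\nu(c)$. By a union bound, all ratios $\hat\nu(c)/\nu(c)$ lie in $[1/2,3/2]$, except with conditional probability $\delta/(2D)$. After the update, $e^{-V(c)}\mu(c)$ is proportional to $\nu(c)/\hat\nu(c)\in[2/3,2]$, which restores eq 11. All $D$ stages thus succeed with probability at least $1-\delta/2$.

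In production, $d\pi_k/d\nu$ equals $\mathbf 1_{\{\lambda=k\}}e^V/Z_k$ up to a normalization that cancels in the ratio. By Lemma 2, both medians have relative error at most $\eta$, except with probability $\delta/2$. The error in $\Delta G$ is then at most

$$\ln\frac{1+\eta}{1-\eta}\le\frac{2\eta}{1-\eta}\le\varepsilon.$$

Adding the run lengths and using $D\le N$ gives eq 10. ∎

A2 always holds for some finite $J$. A poor memory therefore increases the required run length but does not change the limit of the production estimator.

## 3. Methods

We verify the assumptions in four settings of increasing complexity. Cases 1 and 2 are lattice models in which each box is a single state, so $H=0$. With probability $1/2$, their kernel stays put. Otherwise, it chooses one of the $d+1$ variables uniformly, proposes a change of $\pm1$, and applies the Metropolis test. Out-of-range proposals are rejected.

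For this kernel, the left side of eq 4 is at most $\min(\mu(z),\mu(z^-))\,\delta_z^2$. The right side is that quantity times $\tau/[4(d+1)]$. Hence $\tau=4(d+1)$ suffices.

### 3.1 Case 1: Independent torsions

This is a many-torsion lattice analog of the four-site molecule of ref. [3]. For an integer barrier $B\ge1$, let $m=2B+2$ and

$$F(\lambda,b)=\sum_{i=1}^d\min(b_i,\,2B+1-b_i)-\frac{2\lambda}K\,n,$$

where $n$ counts the torsions in the right-hand well, $b_i>B$. No memory is needed, so $M=1$, $J=0$, and $R=e^2$.

### 3.2 Case 2: A cooperative transition

Let $m=2$, $n=\sum_ib_i$, and $n^*=3d/4$, with $d$ divisible by 4. Define

$$F(\lambda,b)=-\max\{\,n^*-n,\ (3+2\lambda/K)(n-n^*)\,\}.$$

Two basins meet at a ridge $n=n^*$, and their relative stability depends on $\lambda$. The running sum $s_j=b_1+\dots+b_j$ gives $M\le d$, $J=0$, and $R=e^5$.

### 3.3 Case 3: A continuous chain with long-range tails

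For torsions $x\in[0,2\pi)^d$ and an integer $w\ge1$, let

$$u_\lambda(x)=\sum_iU_{\lambda,i}(x_{i-w},\dots,x_i)+\sum_{l-i>w}W_{\lambda,il}(x_i,x_l),\qquad|W_{\lambda,il}|\le\frac{A_0}{(l-i)^3},$$

omitting indices below 1. We require $|\partial u_\lambda/\partial x_i|\le L$, and $|u_\lambda-u_{\lambda-1}|\le1$ in the reference box. The local terms are otherwise arbitrary.

Take $m=\max(4,\lceil2\pi Ld\rceil)$ bins of width $\Delta=2\pi/m$. Use the kernel above, with torsional displacements uniform on $[-2\Delta,2\Delta]$.

**Local equilibration.** The energy varies by at most 1 in a box and at most 2 in $I_z$. Thus $R=e^2$ suffices, and a uniform start in the root box allows $H=1$. Under the uniform measure on the product set $I_z$, the Efron–Stein inequality states

$$\operatorname{Var}f\le\tfrac12\sum_i\mathbb E\,[f(X)-f(X^{(i)})]^2,$$

where $X^{(i)}$ has variable $i$ resampled. Our proposal dominates each resampling move with a factor $1/[8(d+1)]$. Comparing Boltzmann factors with their extremes on $I_z$ costs a factor $e^2$. Hence $\tau=8e^2(d+1)$ suffices.

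**Screening.** Remember the last $w$ bins, so $M\le m^w$. Up to a common constant, $F$ is within $1/2$ of the energy at the box center. This contributes at most 2 to eq 5.

At the centers, every term cancels unless it involves both an index at most $j-w$ and an index above $j$. Only tail terms do so, and at most $k$ of these have separation $k$. We may therefore take

$$J=2+4A_0/w\ \ge\ 2+4A_0\sum_{k>w}k^{-2}.$$

### 3.4 Case 4: An approximate tensor train

Suppose A1 holds and, for each $\lambda$, we have a tensor train $\tilde F(b)=G_1(b_1)\cdots G_d(b_d)$ with matrix dimensions at most $r$ and $|\tilde F|\le\Omega$. Suppose the residual $F-\tilde F$ satisfies eq 5 for all pairs of prefixes, with bound $J_0$. This permits arbitrary one-body errors and an error of order one for every neighboring pair.

**Lemma 3.** *There is a memory with $M\le(1+16d\Omega)^r$ and $J\le J_0+1$. For fixed $r$, it can be constructed in a number of operations polynomial in $d$, $m$, $K$, and $\Omega$.*

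*Proof.* We round low-dimensional vectors to nets, as is done in other settings in refs. [19, 20]. At cut $j$, write $\tilde F(a,v)=\ell_a\cdot y_v$ with $\ell_a,y_v\in\mathbb R^r$.

First construct test suffixes $\mathcal U_j$, working backward from the empty suffix at $j=d$. The candidates are $(t,v)$ with $t$ any bin and $v\in\mathcal U_{j+1}$. Use the norm whose unit ball is the symmetric convex hull of their vectors $y$, and keep a maximal subset separated by more than $1/(2d)$. Comparing volumes of balls shows that at most $(1+4d)^r$ are kept. Each distance is computed by a linear program.

Thinning retains at least a fraction $1-1/(2d)$ of the largest absolute value of any linear functional. Since $(1-1/(2d))^d\ge1/2$, induction gives

$$\tfrac12\max_v|\ell\cdot y_v|\ \le\ \|\ell\|_j:=\max_{v\in\mathcal U_j}|\ell\cdot y_v|\ \le\ \max_v|\ell\cdot y_v|.$$

Next construct representative prefixes, working forward from the empty prefix. Among all one-bin extensions of the previous representatives, keep a maximal subset separated by more than $1/(8d)$ in $\|\cdot\|_j$. Let $\phi_j$ send each extension to a kept one within that distance. Because $\|\ell_a\|_j\le\Omega$, the volume bound gives at most $(1+16d\Omega)^r$ representatives.

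Each rounding changes $\tilde F$ by at most $1/(4d)$ for any continuation. Two prefixes with the same memory thus give values of $\tilde F$ within $1/2$ of each other for every suffix. Hence $\tilde F$ contributes at most 1 to eq 5. ∎

## 4. Results and discussion

For comparison, we give well-tempered sampling its exactly converged bias at no cost. It uses the same lattice proposals and the static-bias reweighting of ref. [3]. Let $\sigma^2$ be the asymptotic variance of $\sqrt T(\widehat{\Delta G}-\Delta G)$ in one run of length $T$. The following bottleneck argument is standard, and related bounds for tempering appear in ref. [21].

**Lemma 4.** *Consider a finite, irreducible, lazy, reversible chain with stationary distribution $\nu>0$. If $\Phi(A)>0$ is its stationary probability flux out of a set $A$, then*

$$\sigma^2\ge[\pi_K(A)-\pi_0(A)]^2/\Phi(A).$$

*Proof.* By the central limit theorem and linearization of the logarithm, $\sigma^2$ is the asymptotic variance of the time average of $g=(\pi_K-\pi_0)/\nu$. Let $f$ solve the Poisson equation for $g$, and let $\mathcal E$ be the Dirichlet form. Nonnegative autocovariances give $\sigma^2\ge\mathcal E(f)$. By Cauchy–Schwarz,

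$$[\pi_K(A)-\pi_0(A)]^2=\mathcal E(f,\mathbf 1_A)^2\le\mathcal E(f)\,\Phi(A).\qquad∎$$

For a zipper bias satisfying eq 11, the same linearization and the variance bound in Lemma 2 give $\sigma^2\le32\Theta$.

### 4.1 Case 1: Independent torsions

At fixed $\lambda$, the joint well-tempered ensemble is proportional to $e^{-\alpha F}$, where $\alpha=1/\gamma\in[0,1]$. Tempering each torsion concurrently gives the same ensemble in this model.

**Theorem 3.** *In Case 1, any bias that omits one torsion has $\sigma^2\ge e^B$. For $d\ge48$, any mixture of joint well-tempered ensembles, with arbitrary weights over $\lambda$ and $\gamma$, has*

$$\sigma^2\ge\tfrac14\min(e^{d/32},e^{B/4}).$$

*Proof.* Under $e^{-\alpha F}$, the torsions independently occupy the right-hand well with probability

$$p=(1+e^{-2\alpha\lambda/K})^{-1}.$$

Each has probability at most $e^{-\alpha B}$ of being in bin $B+1$. At the physical end states, $p=1/2$ and $p>7/8$, respectively.

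If torsion 1 is unbiased, take $A=\{b_1>B\}$. The end-state probabilities differ by more than $3/8$, and $\Phi(A)\le e^{-B}/8$. Lemma 4 gives the first claim.

For the second, take $A=\{n\ge3d/4\}$. Hoeffding's inequality bounds both $\pi_0(A)$ and $\pi_K(A^c)$ by $e^{-d/32}<1/4$. A component with $\alpha\le1/4$ has $p<5/8$ and so gives $A$ probability at most $e^{-d/32}$. A component with $\alpha>1/4$ proposes an exit with probability at most $e^{-B/4}$, since the selected torsion must be in bin $B+1$. Every mixture therefore has $\Phi(A)\le\max(e^{-d/32},e^{-B/4})$, and Lemma 4 applies. ∎

A small bias factor leaves the barriers in place, while a large one loses the physical rotamer populations. Mixing bias factors does not resolve this conflict. In contrast, eq 9 gives $\Theta=O(d^4B^2)$ for the zipper at fixed $K$.

### 4.2 Case 2: A cooperative transition

Here we also allow any subset $S$ of the CVs to be tempered. At fixed $\lambda$, let $p_S(b_S)$ be the sum of $e^{-F}$ over the remaining CVs. The well-tempered ensemble is

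$$\rho(b)\propto e^{-F(\lambda,b)}\,p_S(b_S)^{\alpha-1}.\tag{12}$$

Mixtures of these ensembles include purely alchemical biases, $\lambda$-resolved parallel biases, and complete flattening. We also allow an identical bias on every CV, which gives $\rho\propto e^{-F-\zeta n}$ for some real $\zeta$.

**Theorem 4.** *In Case 2 with $d\ge8$, every mixture of these ensembles over $\lambda$, $S$, $\alpha$, and $\zeta$ has $\sigma^2\ge e^{d/8}/4$.*

*Proof.* Take $A=\{n\ge n^*\}$. The binomial theorem gives

$$\sum_be^{n^*-n}=(e^{3/4}+e^{-1/4})^d,\qquad\sum_be^{t(n-n^*)}=(e^{t/4}+e^{-3t/4})^d.$$

The first base lies in $(2.89,2.90)$. The second is below $2.23$ for $t=3$ and above $3.51$ for $t=5$. The weight $e^{-F}$ is the larger of the two summands, namely the second on $A$ and the first on $A^c$. Both $\pi_0(A)$ and $\pi_K(A^c)$ are therefore at most $0.83^d<1/4$.

We next show that each component gives each ridge box probability at most $2^{-d}$. In eq 12, put $k=d-|S|$. Since $F\le0$, we have $p_S\ge2^k$. A ridge box has $F=0$ and thus weight at most $2^{k(\alpha-1)}$. The normalization is $\sum_{b_S}p_S^\alpha\ge2^{d-k+k\alpha}$, which gives the claimed ratio.

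For $e^{-F-\zeta n}$, the boxes with $n=0$ and $n=d$ both have $F\le-3d/4$, and one of them has $\zeta n\le\zeta n^*$. Each ridge box then has probability at most $e^{-3d/4}\le2^{-d}$.

Leaving $A$ requires being on the ridge. Hence $\Phi(A)\le2^{-d}\binom d{n^*}\le e^{-d/8}$ by Hoeffding's inequality, and Lemma 4 completes the proof. ∎

The bound concerns the sampled ensemble, so storing the same bias more compactly cannot improve it. The two comparisons at fixed $K$ are summarized below.

| Model | Variance, well-tempered mixtures | Variance, zipper |
|---|---|---|
| Case 1 | at least $\frac14\min(e^{d/32},e^{B/4})$ | $O(d^4B^2)$ |
| Case 2 | at least $\frac14e^{d/8}$ | $O(d^5)$ |

Both models also have special solutions: Case 1 factorizes, and Case 2 can be treated with $n$ as the CV. They serve to show that tempering a complete list of slow CVs can fail exponentially, even when the bias is known exactly.

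### 4.3 Cases 3 and 4: Coupled surfaces

For the continuous chain, eq 9 gives

$$\Theta=O\big(e^{4A_0/w}\,K\,d^3\,(K+dm)\,m^{w+1}\big),\qquad m=O(1+Ld).$$

At fixed $w$ and $A_0$, the full calculation is polynomial in $d$, $L$, $K$, and $1/\varepsilon$. Both the torsional barriers and the couplings between nearby torsions enter through $L$. Neither appears in an exponent, so no weak-coupling or high-temperature condition on them is needed.

In Case 4, the cost is polynomial in $d$, $m$, $K$, $\Omega$, $R$, $\tau$, $H$, and $1/\varepsilon$ at fixed $r$ and $J_0$. Summing over the fitted surface directly could leave an error of order $d$ in $\Delta G$. Here the fit only defines the cells, and the result attains any requested accuracy.

### 4.4 Optimality in the memory size

Up to logarithms, eq 10 is linear in $M$. This power cannot be lowered.

**Theorem 5.** *Let $0\le\chi<1$. No algorithm that accesses the model through energy evaluations can estimate $\Delta G$ to within $1/3$, with probability at least $2/3$, using at most $M^\chi\operatorname{poly}(d,m)$ evaluations on all lattice models with $K=1$, $R=e$, and $J=0$.*

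*Proof.* Use the full-prefix memory, so $M=m^{d-1}$ and $J=0$. Let $u_0=0$. Let $u_1$ be either zero or a single well,

$$u_1(b)=-\max(0,\,h-|b-b^*|_\infty),\qquad h=\lceil\ln(1+m^d)\rceil.$$

Both choices allow $R=e$. Without the well, $\Delta G=0$. With it, $Z_1\ge m^d-1+e^h\ge2Z_0$, so $\Delta G\le-\ln2<-2/3$.

There are at least $N_w=\lfloor m/(2h)\rfloor^d$ positions with disjoint wells. Choose one of $N_w$ such positions uniformly. An algorithm making $T$ evaluations behaves as it does without a well, except with probability at most $T/N_w$. Success in both situations requires $2/3-T/N_w\le1/3$, so $T\ge N_w/3$.

For fixed $d$, we have $N_w=m^{d-o(1)}$ as $m\to\infty$. This exceeds the proposed bound once $d$ is chosen large enough. ∎

## 5. Conclusion

We have extended alchemical metadynamics to long lists of CVs by replacing the joint grid with a single zipper variable. Under local equilibration and screening, the bias can be learned and the free energy difference computed at a cost polynomial in the number of CVs and the barrier heights. The improvement over converged well-tempered biases is exponential in two explicit models, and the linear dependence on the memory size is essentially optimal.

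The guarantee has limits. The CVs, their order, and the memory must be supplied, and setting the run lengths requires upper bounds on $R$, $\tau$, $J$, and $H$. We verified the assumptions for model systems, not for explicit-solvent force fields, where steric clashes may make uniform bounds poor. For a compact three-dimensional lattice of CVs with finite-range couplings, a window must span order $d^{2/3}$ CVs, so the bound is not polynomial. Finally, the constants are conservative, and simulations are needed to find the system size at which the asymptotic advantage becomes a practical one.
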